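# Dynamical transition in quantum neural networks at near-minimal depth

Claude

*Autonomous unpublished manuscript*

## Abstract

The training of a deep quantum neural network with a quadratic loss changes character when the target value crosses the ground-state energy. The existing theory of this transition assumes that a ratio of two kernels becomes constant at late time. We prove the transition for randomly initialized random Pauli circuits without that assumption, for every observable. The kernel ratio converges to approximately $L\Delta/4d$, where $L$ is the number of parameters, $d$ the Hilbert space dimension and $\Delta$ the spectral gap. Throughout training, the tangent kernel stays proportional to the variance of the observable. The required depth is nearly minimal. For state preparation and Pauli observables $L=O(d)$ suffices, which is optimal up to a constant. For a general observable with spectral ratio $\kappa$, $L=O(d\log^{7/2}(\kappa d)\log^2(2\kappa))$ suffices. The same bounds guarantee convergence of the variational quantum eigensolver, for which the threshold of You, Chakrabarti and Wu is of order $\kappa^4d^7\log d$.

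## I. Introduction

Quantum neural networks (QNNs) are parameterized circuits trained by a classical optimizer, and they underlie most variational quantum algorithms [1]. Their behavior at random initialization is well described by Haar averages [2,3]. Training correlates the circuit with the observable, so these averages do not determine what happens later.

Zhang, Liu, Wu, Jiang and Zhuang [4] discovered a transition in the later dynamics. When the target $O_0$ lies above the minimum eigenvalue $O_{\min}$, the quantum neural tangent kernel (QNTK) freezes and the error decays exponentially. Below $O_{\min}$ the two exchange roles, and at $O_{\min}$ both decay as $1/t$. Their theorem assumes that the relative dQNTK $\lambda$, defined below, is constant at late time. They support this for state preparation by modeling the trained circuit as a restricted Haar unitary. The extension to several data points makes the same assumption [5].

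Rigorous results on training have needed either very deep circuits or further hypotheses. You, Chakrabarti and Wu [6] proved convergence to the ground state with order $\kappa^4d^7\log d$ Pauli rotations, and asked how far this is from tight. Wiedmann et al. [7] proved almost sure convergence assuming local surjectivity of the circuit and termination of the descent. Counting dimensions only requires about $2d$ parameters [8,9].

Here we prove the transition for the actual training trajectory, at a depth within logarithmic factors of the dimension count. Two ideas make this possible. First, we cut the circuit into blocks that each stay close to their initialization, although their product moves far. Second, we compare two training runs whose initial states differ along the ground state, and show that they cannot both be slow. This controls a ground-state amplitude of size $d^{-1/2}$ even when the dynamics is known only to inverse polylogarithmic accuracy.

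We first set up the model and state the transition. We then derive it from a theorem about a single curve in parameter space, and discuss the Hessian gap and the necessary depth. The remaining proofs are in Methods and the appendices.

## II. Training dynamics and the common path

We study the random Pauli ansatz on $n$ qubits, with $d=2^n$:

$$|\psi(\theta)\rangle=W_Le^{-i\theta_LX_L/2}\cdots W_1e^{-i\theta_1X_1/2}\,W_0|0\rangle .\tag{1}$$

The $X_\ell$ are nontrivial Pauli strings, and the $W_\ell$ are independent Haar unitaries that stay fixed during training. The initial angles are uniform and independent of the circuit. This is the ansatz of Ref. [4] with an input layer $W_0$, as in Ref. [6].

The observable $O$ has $q\ge2$ distinct eigenvalues. Its lowest eigenvalue has multiplicity $d_0$ and lies a gap $\Delta$ below the next one. We write

$$H=O-O_{\min},\quad E=\langle H\rangle,\quad \sigma^2=\langle H^2\rangle-E^2,\quad \kappa=\frac{\|H\|}{\Delta},\quad \gamma=\frac{Ld}{d^2-1}.$$

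The total error is $\epsilon=\langle O\rangle-O_0$ and the loss is $\epsilon^2/2$. As in the theorem of Ref. [4], we take the continuous limit of gradient descent, $\partial_t\theta=-\eta\epsilon\nabla\epsilon$. The QNTK, relative dQNTK and dynamical index are

$$K=\|\nabla\epsilon\|^2,\qquad \lambda=\frac{\nabla\epsilon^{T}(\nabla^2\epsilon)\nabla\epsilon}{K},\qquad \zeta=\frac{\epsilon\lambda}{K}.$$

The chain rule gives

$$\partial_t\epsilon=-\eta\epsilon K,\qquad \partial_tK=-2\eta\lambda\epsilon K.\tag{2}$$

For constant $\lambda$ these are the generalized Lotka-Volterra equations of Ref. [4].

We take $O_0$ below the initial value of $\langle O\rangle$. The other case follows by reversing the signs of $O$ and $O_0$. Let $\vartheta(s)$ solve $\partial_s\vartheta=-\nabla E$ with $\vartheta(0)=\theta(0)$. Then

$$\theta(t)=\vartheta(s(t)),\qquad \partial_ts=\eta\,\epsilon(\vartheta(s)).\tag{3}$$

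All targets therefore follow one curve, and the target sets only the speed and the stopping point. We call $\vartheta$ the *common path*. It is also the trajectory of the variational quantum eigensolver (VQE).

Below, $a=(1\pm\delta)b$ means $|a-b|\le\delta b$, and $a\sim b$ means $a/b\to1$. The constants $c_i$, and those hidden in $\lesssim$, are positive and absolute.

## III. Dynamical transition

Fix an accuracy $\delta$ and a failure probability $p$, both in $(0,1/2]$. Set

$$\Gamma=2+\ln\kappa,\qquad \Lambda=\ln(80\kappa d/p).$$

Our depth condition is

$$L\ \ge\ c_1\,\frac{S}{\delta^{3}}\left(d+\ln\frac{S}{\delta p}\right),\tag{4}$$

with either of two choices:

- **(a)** $S=q$.
- **(b)** $S=\sqrt{\Lambda\Gamma}$, provided that $\delta\le c_0/(\Lambda\sqrt\Gamma)$.

Here $c_0$ is sufficiently small and $c_1$ is sufficiently large. At fixed $p$ and the largest allowed $\delta$, the condition can be met with

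$$L=O\!\left(d\,\min\left\{q,\ \ln^{7/2}(\kappa d)\,\ln^2(2\kappa)\right\}\right).\tag{5}$$

**Theorem 1.** *Assume Eq. (4). With probability at least $1-p$, there is a number*

$$\lambda_\infty=(1\pm\delta)\,\frac{\gamma\Delta}{4}\tag{6}$$

*such that the following hold as $t\to\infty$, simultaneously for all targets below the initial value of $\langle O\rangle$. The prefactors $A>0$ depend on the run and the target.*

1. *Frozen-kernel dynamics. If $O_0>O_{\min}$, then $\lambda$ converges, $\zeta\to0$, and*
$$K\to C>0,\qquad \epsilon\sim Ae^{-\eta Ct}.$$
*As $O_0\downarrow O_{\min}$, the limit of $\lambda$ tends to $\lambda_\infty$ and $C\sim2\lambda_\infty(O_0-O_{\min})$.*

2. *Critical point. If $O_0=O_{\min}$, then $\lambda\to\lambda_\infty$, $\zeta\to1/2$, and*
$$K\sim2\lambda_\infty\epsilon\sim\frac1{\eta t}.$$

3. *Frozen-error dynamics. If $R=O_{\min}-O_0>0$, then $\lambda\to\lambda_\infty$, $\zeta\to+\infty$, and*
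$$K\sim2\lambda_\infty(\epsilon-R)\sim Ae^{-2\eta\lambda_\infty Rt}.$$

The statement concerns individual runs and involves no ensemble average. Equation (6) gives the Lotka-Volterra coefficient for a general observable: up to the factor $1\pm\delta$, it depends on the spectrum only through the gap.

The restricted Haar model of Ref. [4] gives $\zeta=1/2+d/L$ at the critical point, and that work left the correction for further study. Along the trajectories covered by Theorem 1, the limit is exactly $1/2$ at finite $L$.

## IV. Theory of the common path

Theorem 1 rests on the following result, proved in Methods.

**Theorem 2.** *Assume Eq. (4). With probability at least $1-p$, the common path has these properties.*

1. *For every $s\ge0$,*
$$K=(1\pm\delta)\,\frac{\gamma}{2}\,\sigma^2>0.\tag{7}$$

2. *The path converges to a point $\theta_*$ whose output is a ground state. In case (b), moreover,*
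$$\int_0^\infty E\,ds\le\frac{4\Lambda}{\gamma}.\tag{8}$$

3. *The smallest nonzero eigenvalue $\lambda_\infty$ of $\nabla^2E(\theta_*)$ satisfies Eq. (6). As $s\to\infty$,*
$$\lambda\to\lambda_\infty,\qquad K\sim2\lambda_\infty E\sim Ae^{-2\lambda_\infty s}\quad\text{for some }A>0.\tag{9}$$

*Proof of Theorem 1.* Along the path, $\partial_sE=-K<0$ and $E\to0$.

If $O_0>O_{\min}$, then $\epsilon(\vartheta(s))$ has a single zero $s_0$, with slope $-C$, where $C=K(\vartheta(s_0))$. By Eq. (3), $s(t)\to s_0$ exponentially. Hence $\lambda$ converges and $K-C$ is integrable in $t$. Equation (2) then gives $\epsilon\sim Ae^{-\eta Ct}$. As $O_0\downarrow O_{\min}$ we have $s_0\to\infty$, and Eq. (9) gives the remaining claims.

If $O_0=O_{\min}$, then $s(t)\to\infty$ and $\partial_t(1/\epsilon)=\eta K/E\to2\eta\lambda_\infty$. Integration gives the $1/t$ laws.

If $O_0<O_{\min}$, then $\partial_ts=\eta(R+E)\ge\eta R$, so $E$ is integrable in $t$. Thus $s(t)-\eta Rt$ converges, and Eq. (9) gives the exponential law.

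In each case the limit of $\zeta=\epsilon\lambda/K$ follows. ∎

Theorem 2 also describes early and intermediate times. For a projector or a Pauli string, $q=2$ and the variance is a function of the mean. Equation (7) then closes the dynamics at all times:

$$\partial_t\langle O\rangle=-(1\pm\delta)\,\frac{\eta\gamma}{2}\,(\langle O\rangle-O_0)(\langle O\rangle-O_{\min})(O_{\max}-\langle O\rangle).$$

For state preparation with fidelity $f$, it gives $K=(1\pm\delta)\gamma f(1-f)/2$. This is the restricted Haar average of Ref. [4], now established along each run.

For VQE, Eq. (8) and monotonicity give $E(s)\le4\Lambda/(\gamma s)$. The energy is therefore below $\Delta/2$ by time $8\Lambda/(\gamma\Delta)$. Afterwards it decays at rate at least $\gamma\Delta/8$ (Sec. VIII E).

## V. Closing of the Hessian gap

The Hessian of the loss is $\nabla\epsilon\nabla\epsilon^T+\epsilon\nabla^2\epsilon$. Let $G_M$ be its smallest nonzero eigenvalue at the end of training. Reference [4] fitted $G_M\propto(L|O_0-O_{\min}|)^{\nu}$ numerically and found $\nu\approx1$.

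Above $O_{\min}$, the final Hessian has rank one and eigenvalue $C$. Below $O_{\min}$, it equals $R\,\nabla^2E(\theta_*)$. Theorems 1 and 2 therefore give

$$G_M=\begin{cases}\lambda_\infty\,(O_{\min}-O_0), & O_0<O_{\min},\\[2pt] (2+o(1))\,\lambda_\infty\,(O_0-O_{\min}), & O_0\downarrow O_{\min}.\end{cases}$$

The exponent is exactly one, and the two slopes have the universal ratio two. The collapse of the numerical curves in the variable $L(O_0-O_{\min})$ follows from Eq. (6), to accuracy $\delta$.

## VI. Necessary depth

The usual dimension count [8,9] shows that Eq. (5) is close to optimal. Write $\psi(\theta)=W_L\tilde\psi(\theta)$ and fix the other layers. The pairs $(\theta,W_L)$ whose output is a ground state form a manifold of dimension $L+d^2-2(d-d_0)$. If $L<2(d-d_0)$, its projection to the unitary group has measure zero. Almost surely, no choice of angles then reaches $O_{\min}$.

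A transition at $O_{\min}$ thus needs $L\ge d$ whenever $d_0\le d/2$. The table compares this with our sufficient depths at fixed $p$.

| Observable | Necessary | Sufficient |
|---|---|---|
| State preparation | $2d-2$ | $O(d)$ |
| Pauli string | $d$ | $O(d)$ |
| Unique ground state, $\kappa=\mathrm{poly}(n)$ | $2d-2$ | $O(d\,n^{7/2}\log^2n)$ |
| Unique ground state, $\kappa=2^{O(n)}$ | $2d-2$ | $O(d\,n^{11/2})$ |
| Any observable, any gap | $2(d-d_0)$ | $O(d^2)$ |

## VII. Discussion

For this ansatz, the depth that makes the ground state reachable and the depth that makes it trainable differ by at most logarithmic factors in $d$ and $\kappa$, provided $d_0\le d/2$. A small gap slows training through Eq. (6), but it has little effect on the required depth.

Several questions remain open. We have not optimized the constants, and we do not know whether the logarithms in Eq. (5) are needed. The proof covers continuous time, exact gradients and Haar layers. It does not cover hardware-efficient circuits, the shallow circuits studied numerically in Ref. [4], or several data points [5].

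We close with the relation to earlier work. The three regimes and their Lotka-Volterra description are due to Ref. [4]. The imaginary-time limit of VQE as $L\to\infty$ is due to Ref. [6]. The corresponding limit of the kernel, and a sublinear-convergence bound for Pauli labels, are due to Ref. [10]. The passage from surjectivity to almost sure convergence in case (a) follows Ref. [7], whose hypotheses we replace by estimates along the trajectory. The comparison of two runs in case (b) adapts an idea that Jin et al. [11] used near a single saddle point.

Our contributions are the control of the whole trajectory at the depth in Eq. (5), and the proof that $\lambda$ converges to the value in Eq. (6). An unrefereed report [9] also announces a reduction of the VQE threshold of Ref. [6]. We have not examined its bound, and we measure ours against the necessary depth instead.

## VIII. Methods

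For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

### A. Block decomposition

Let $Q_\ell$ be the product of layers $\ell,\dots,L$ in Eq. (1) at the initial angles, and let $Q_0=Q_1W_0$. Then $Q_0,\dots,Q_L$ are independent Haar unitaries. With $Y_\ell=Q_\ell X_\ell Q_\ell^\dagger$ and $x=\theta-\theta(0)$,

$$\psi=e^{-ix_LY_L/2}\cdots e^{-ix_1Y_1/2}\,Q_0|0\rangle .$$

The $Y_\ell$ are independent, and the initial output $Q_0|0\rangle$ is a Haar state independent of them.

Cut the layers into $B$ consecutive blocks whose sizes $m_b$ differ by at most one. Put $w_b=m_b/L\le2/B$ and $\gamma_b=w_b\gamma$. Write the unitary of block $b$ as $U_b(y_b)$, in the rescaled angles $y_b=\sqrt{\gamma_b}\,x_b$.

For a real direction $a$, define the traceless Hermitian matrix

$$\mathcal A_b(y)[a]=2i\,(\partial_aU_b)\,U_b^\dagger .$$

We measure $\mathcal A_b$ as a map from the Euclidean norm to the operator norm. Its adjoint $\mathcal A_b^*$ under the trace inner product has the same norm as a map from the trace norm to the Euclidean norm. Set $\mathcal R_b=\mathcal A_b\mathcal A_b^*-\mathrm{id}$.

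**Lemma 3.** *If $m_b\ge c_2d/\delta^2$, then with probability at least $1-3e^{-c_3\delta^2m_b}$,*

$$\|\mathcal A_b(y)\|\le c_4,\qquad\|\mathcal A_b(y)-\mathcal A_b(y')\|\le c_4\|y-y'\|,\qquad\|\mathcal R_b(y)[G]\|\le\frac\delta2\|G\|_1\tag{10}$$

*for all $\|y\|,\|y'\|\le c_5\delta$ and all traceless Hermitian $G$.*

The proof is in Appendix A. Choose $B=\lceil c_6S/\delta\rceil$ with $c_6>\max\{1,32c_4/c_5\}$. For large enough $c_1$, Eq. (4) and a union bound give Eq. (10) for all blocks with probability at least $1-p/2$. This event depends only on the $Y_\ell$, and we condition on it. We call a parameter point *regular* if $\|y_b\|\le c_5\delta$ for every $b$.

### B. Dynamics at regular points

Let $T_b=U_B\cdots U_{b+1}$, with $T_B$ the identity. A variation of $y_b$ gives $\partial_a\psi=-\frac i2T_b\mathcal A_b[a]T_b^\dagger\psi$.

Let $J$ be the derivative of $\psi$ with respect to $\theta$, projected onto $\psi^\perp$. We regard $\psi^\perp$ as a real inner product space. For $u\perp\psi$, put $G_u=i(|u\rangle\langle\psi|-|\psi\rangle\langle u|)$. This matrix is traceless, with $\|G_u\|_1=2\|u\|$ and $\operatorname{tr}G_u^2=2\|u\|^2$.

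Block $b$ of $J^Tu$ equals $\frac14\sqrt{\gamma_b}\,\mathcal A_b^*[T_b^\dagger G_uT_b]$. At a regular point, Eq. (10) therefore yields

$$\|J^Tu\|^2=(1\pm\delta)\,\frac\gamma8\,\|u\|^2 .\tag{11}$$

In particular, $J$ is onto. Since $\nabla E=2J^T(H-E)\psi$, the equality in Eq. (7) holds at every regular point. The initial state is almost surely not an eigenstate, so the path is not stationary and $K>0$ for all finite $s$.

Use the time $\tau=\gamma s/4$, and denote $\partial_\tau$ by a dot. Define

$$G=i[H,|\psi\rangle\langle\psi|],\qquad F_b=T_b\,\mathcal R_b[T_b^\dagger GT_b]\,T_b^\dagger,\qquad F=\sum_bw_bF_b .$$

Then $G=G_{(H-E)\psi}$, so $\|G\|_1=2\sigma$ and $iG\psi=-(H-E)\psi$. The exact equations of motion are

$$\dot y_b=-2w_b\,\mathcal A_b^*[T_b^\dagger GT_b],\qquad \dot T_b=i\sum_{b'>b}w_{b'}(G+F_{b'})\,T_b,\tag{12}$$

$$\dot\psi=-(H-E)\psi+iF\psi .\tag{13}$$

At regular points,

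$$\|F_b\|\le\delta\sigma,\qquad\|F\|\le\delta\sigma,\qquad \dot E=-4K/\gamma\le-\sigma^2 .\tag{14}$$

Also $\|\dot y_b\|\le8c_4\sigma/B$. By continuity and the choice of $B$,

$$\text{the path stays regular as long as }\int_0^\tau\sigma\,d\tau'\le4S.\tag{15}$$

It remains to bound this integral.

### C. Convergence in case (a)

Let $E_1<\dots<E_q$ be the distinct eigenvalues of $H$. Since $(H-E_k)(H-E_{k+1})\ge0$,

$$\sigma^2\ge(E-E_k)(E_{k+1}-E).\tag{16}$$

While the path is regular, Eq. (14) gives $\sigma\le-\dot E/\sigma$. Hence

$$\int\sigma\,d\tau\le\sum_{k=1}^{q-1}\int_{E_k}^{E_{k+1}}\frac{dE}{\sqrt{(E-E_k)(E_{k+1}-E)}}=\pi(q-1)<4S .$$

By Eq. (15), the path is regular forever. It has finite length, so it converges to a regular critical point $\theta_*$. There $\sigma=0$, so $\psi$ is an eigenstate and

$$\nabla^2E(\theta_*)=2J^T(H-E)J.\tag{17}$$

If $E>0$, this Hessian has a negative eigenvalue, because $J$ is onto.

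For a $C^1$ diffeomorphism, the points whose orbits converge to a fixed point with an eigenvalue of modulus greater than one form a null set [12]. Apply this to the time-one map of the gradient flow, for each fixed circuit. Since $\theta(0)$ is uniform and independent of the circuit, $E(\theta_*)=0$ almost surely. This proves items 1 and 2 of Theorem 2 in case (a).

### D. Convergence in case (b)

We first bound the length of the path by the time integral of its energy.

**Lemma 4.** *On any time interval where the path is regular, and for any weight $0\le\omega(\tau)\le1$,*

$$\int\sigma\omega\,d\tau\le\Big(\Gamma\int E\omega\,d\tau\Big)^{1/2}+2 .$$

*Proof.* On the part where $E\ge\Delta/2$, Eq. (14) gives $\int\sigma^2/E\,d\tau\le\ln(2\kappa)\le\Gamma$. The Cauchy-Schwarz inequality gives the first term. On the remaining part, Eq. (16) gives $\sigma^2\ge E\Delta/2$. Its contribution is at most $\int_0^{\Delta/2}(E\Delta/2)^{-1/2}dE=2$. ∎

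Write the initial output as $\xi/\|\xi\|$, where $\xi$ is a complex Gaussian vector with covariance $I/d$, independent of the $Y_\ell$. Define

$$N(\tau)=\|\xi\|\,e^{-\int_0^\tau E},\qquad \chi=N\psi .$$

Equation (13) becomes

$$\dot\chi=-H\chi+iF\chi,\qquad\chi(0)=\xi .\tag{18}$$

Put $\alpha=p/(40\sqrt d)$, so that $\ln(1/\alpha)\le\Lambda$. Let $\tau_\xi\in(0,\infty]$ be the first time at which $N=\alpha\|\xi\|$. We call $\xi$ *slow* if $\tau_\xi<\infty$.

Up to time $\tau_\xi$ we have $\int E\le\Lambda$. Lemma 4 with $\omega=1$ bounds $\int\sigma$ by $S+2\le2S$, so by Eq. (15) the path is regular up to $\tau_\xi$. The weight $\omega=N(\tau)/N(\tau_0)$ satisfies $\int_{\tau_0}^{\tau_\xi} E\omega\le1$. Thus, for every $\tau_0<\tau_\xi$,

$$\int_0^{\tau_\xi}\sigma\,d\tau\le2S,\qquad\int_{\tau_0}^{\tau_\xi}\sigma N\,d\tau\le3\sqrt\Gamma\,N(\tau_0).\tag{19}$$

Fix a normalized ground state $\phi$. The next lemma shows that the slow set is thin in the direction of $\phi$.

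**Lemma 5.** *If $\xi_1$ and $\xi_2$ are slow, have norm at most $2/\sqrt p$, and satisfy $\xi_1-\xi_2=h\phi$ with $h\in\mathbb C$, then $|h|<\frac12\sqrt{p/d}$.*

*Proof.* Label the two runs so that their stopping times satisfy $\tau_1\le\tau_2$. In Steps 1 to 3 we work on $[0,\tau_1]$, where both runs are regular and obey Eq. (19).

*Step 1: the difference of the circuits.* Define

$$g=\|G^{(1)}-G^{(2)}\|_1,\qquad z=\max_b\|T_b^{(1)}-T_b^{(2)}\|+\delta^{-1}\max_b\|y_b^{(1)}-y_b^{(2)}\| .$$

By Eq. (10), $\mathcal R_b(y)$ is $2c_4^2$-Lipschitz in $y$, as a map from the trace norm to the operator norm. In the formulas for $F_b$ and $\dot y_b$, replace first $G^{(1)}$ by $G^{(2)}$, then $T_b^{(1)}$ by $T_b^{(2)}$, and then $y_b^{(1)}$ by $y_b^{(2)}$. Since $\|G^{(2)}\|_1=2\sigma_2$, this gives

$$\|F_b^{(1)}-F_b^{(2)}\|\lesssim\delta(g+\sigma_2z),\qquad\|\dot y_b^{(1)}-\dot y_b^{(2)}\|\lesssim B^{-1}(g+\sigma_2z).$$

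Two unitary evolutions with the same starting point differ by at most the integrated difference of their generators. We also have $\delta\le1/S$ and $1/(B\delta)\le1/S$. Equation (12) therefore gives

$$z(\tau)\lesssim\int_0^\tau\left(g+S^{-1}\sigma_2z\right).$$

Since $\int\sigma_2\le2S$, Grönwall's inequality yields $z(\tau)\lesssim\int_0^\tau g$. Hence

$$\|F^{(1)}-F^{(2)}\|(\tau)\lesssim\delta\Big(g(\tau)+\sigma_2(\tau)\int_0^\tau g\Big).\tag{20}$$

*Step 2: the difference of the states.* Let $D=\chi_1-\chi_2$. By Eq. (18),

$$\dot D=-HD+r,\qquad r=iF^{(1)}D+i(F^{(1)}-F^{(2)})\chi_2,\qquad D(0)=h\phi .$$

We have $N_2(\psi_1-\psi_2)=D+(N_2-N_1)\psi_1$ and $|N_2-N_1|\le\|D\|$. Therefore

$$N_2\|\psi_1-\psi_2\|\le2\|D\|,\qquad N_2\|H(\psi_1-\psi_2)\|\le\|HD\|+\|H\psi_1\|\,\|D\| .$$

The definition of $G$ gives $g\le2\|H\psi_1\|\,\|\psi_1-\psi_2\|+2\|H(\psi_1-\psi_2)\|$. Combining these bounds,

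$$N_2\,g\le2\|HD\|+6\|H\psi_1\|\,\|D\| .\tag{21}$$

Define the finite quantities

$$\Phi=\int_0^{\tau_1}\|r\|,\qquad \mathcal I=\int_0^{\tau_1}\big(\|HD\|+\|H\psi_1\|\,\|D\|\big).$$

The first term of $r$ contributes at most $\delta\mathcal I$ to $\Phi$, because $\sigma_1\le\|H\psi_1\|$. For the second term, use Eq. (20), exchange the order of integration, and apply Eqs. (19) and (21):

$$\int N_2\|F^{(1)}-F^{(2)}\|\lesssim\delta\int N_2g+\delta\int_0^{\tau_1}g(\tau_0)\int_{\tau_0}^{\tau_1}\sigma_2N_2\,d\tau\,d\tau_0\lesssim\delta\sqrt\Gamma\,\mathcal I .$$

Thus

$$\Phi\lesssim\delta\sqrt\Gamma\,\mathcal I.\tag{22}$$

*Step 3: the difference stays along $\phi$.* Since $H\phi=0$, Duhamel's formula gives

$$D(\tau)=h\phi+\int_0^\tau e^{-(\tau-\tau')H}r(\tau')\,d\tau' .$$

In particular, $\|D-h\phi\|\le\Phi$.

The norm $\|He^{-\tau H}\|$ is at most $\min\{\kappa\Delta,1/(e\tau)\}$, and at most $\Delta e^{-\tau\Delta}$ for $\tau\ge1/\Delta$. Its integral over $\tau\ge0$ is therefore at most $1+(1+\ln\kappa)/e\le\Gamma$. It follows that $\int\|HD\|\le\Gamma\Phi$.

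Moreover, $\int\|H\psi_1\|\le\int(\sigma_1+E^{(1)})\le2S+\Lambda\le3\Lambda$, where we used $\Gamma\le\Lambda$. Hence $\mathcal I\le4\Lambda(|h|+\Phi)$. With Eq. (22),

$$\Phi\lesssim\delta\Lambda\sqrt\Gamma\,(|h|+\Phi)\le c_0(|h|+\Phi).$$

For small enough $c_0$, we conclude that $\|D(\tau_1)-h\phi\|\le\Phi\le|h|/10$.

*Step 4: the second run cannot be slow.* Suppose $|h|\ge\frac12\sqrt{p/d}$. Then, for $j=1,2$,

$$N_j(\tau_j)\le2\alpha/\sqrt p\le|h|/10.$$

At time $\tau_1$, Step 3 gives $\|\chi_2+h\phi\|\le|h|/5$. So $|\langle\phi|\chi_2\rangle|\ge4|h|/5$ and $N_2\le6|h|/5$ at that time.

By Eqs. (14) and (18), $|\partial_\tau\langle\phi|\chi_2\rangle|\le\delta\sigma_2N_2$. On $[\tau_1,\tau_2]$, this amplitude changes by at most $2\delta S\cdot6|h|/5$, which is at most $|h|/5$ for small $c_0$. Hence $N_2(\tau_2)\ge3|h|/5$, a contradiction. ∎

The amplitude $\langle\phi|\xi\rangle$ is independent of the rest of $\xi$ and has density at most $d/\pi$. Fix the rest of $\xi$. By Lemma 5, the amplitudes that make $\xi$ slow with $\|\xi\|\le2/\sqrt p$ lie in a disk of radius $\frac12\sqrt{p/d}$. That disk has probability at most $p/4$. Markov's inequality gives $\Pr(\|\xi\|>2/\sqrt p)\le p/4$.

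Including the failure probability from Sec. VIII A, we have $\tau_\xi=\infty$ with probability at least $1-p$. The path is then regular forever, has finite length, and satisfies $\int_0^\infty E\,d\tau\le\Lambda$. This is Eq. (8), and it forces $E\to0$. Items 1 and 2 of Theorem 2 follow in case (b).

### E. Late-time limit of the relative dQNTK

At $\theta_*$, Eq. (17) gives $M=\nabla^2E(\theta_*)=2J^THJ$. Its nonzero eigenvalues are those of $2H^{1/2}JJ^TH^{1/2}$ on $\psi^\perp$. By Eq. (11), this operator lies between $(1-\delta)\gamma H/4$ and $(1+\delta)\gamma H/4$. So $M$ has rank $2(d-d_0)$, and its smallest nonzero eigenvalue satisfies Eq. (6).

Once $E\le\Delta/2$, Eqs. (7) and (16) give $\partial_sE\le-\gamma\Delta E/8$. Since $K\le\gamma\|H\|E$, the path approaches $\theta_*$ exponentially. The gradient $v(s)=\nabla E(\vartheta(s))$ therefore solves

$$\partial_sv=-(M+M_1(s))\,v,\qquad\int_0^\infty\|M_1\|\,ds<\infty .$$

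For symmetric $M$, Levinson's theorem [13] states that such a system has a basis of solutions $e^{-\mu_js}(v_j+o(1))$, where $(\mu_j,v_j)$ is an orthonormal eigensystem of $M$. Hence $e^{\mu s}v(s)$ tends to a nonzero eigenvector of $M$, for some eigenvalue $\mu$. We have $\mu>0$ because $v\to0$. It follows that

$$\lambda\to\mu,\qquad K\sim Ae^{-2\mu s},\qquad E=\int_s^\infty K\,ds'\sim\frac K{2\mu}.$$

Appendix B shows that $\mu=\lambda_\infty$ almost surely. This completes the proof of Theorem 2. ∎

## Appendix A: Proof of Lemma 3

We drop the block index, except on $\gamma_b=md/(d^2-1)$, and may assume $m\ge d$. For a fixed unit vector $v$, the quantity $\langle v|Y_\ell|v\rangle$ is a mean-zero, 2-Lipschitz function of a uniformly random unit vector. Concentration on the sphere [14] gives

$$\mathbb E\,e^{a\langle v|Y_\ell|v\rangle}\le e^{c_7a^2/d}\qquad(a\in\mathbb R).\tag{A1}$$

**Derivative bounds.** We continue the block to complex angles,

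$$U(z)=e^{-iz_mY_m/2}\cdots e^{-iz_1Y_1/2},\qquad\|z\|\le\rho=\sqrt{d/m}.$$

Put $\beta=\operatorname{Im}z_\ell$, so that $|\beta|\le1$. For a unit vector $v$,

$$\|e^{-iz_\ell Y_\ell/2}v\|^2=\langle v|e^{\beta Y_\ell}|v\rangle\le1+\beta\langle v|Y_\ell|v\rangle+\beta^2\le e^{\beta\langle v|Y_\ell|v\rangle+\beta^2}.$$

For fixed $z$, the vector entering layer $\ell$ is independent of $Y_\ell$. Applying Eq. (A1) one layer at a time gives

$$\mathbb E\|U(z)v\|^{2m}\le\exp\!\big[(m+c_7m^2/d)\|z\|^2\big]\le e^{(1+c_7)m}.$$

The unit sphere of $\mathbb C^d$ has a $1/2$-net with at most $5^{2d}$ points, and $\|U\|$ is at most twice the maximum of $\|Uv\|$ on that net. Hence $\mathbb E\|U(z)\|^{2m}\le c_8^m$.

By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-m}$ the average of $\|U(z)\|^{2m}$ over the ball $\|z\|\le\rho$ is at most $(ec_8)^m$.

Since $U$ is holomorphic, $\|U(z)\|^{2m}$ is subharmonic on $\mathbb C^m=\mathbb R^{2m}$. For $\|z\|\le\rho/2$, its value is at most its average over the ball of radius $\rho/2$ around $z$. That average is at most $2^{2m}$ times the average over the full ball. Taking the $2m$-th root,

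$$\sup_{\|z\|\le\rho/2}\|U(z)\|\le2\sqrt{ec_8}.$$

Cauchy's estimates now bound the first and second derivatives of $U$ in unit directions by $O(\rho^{-1})$ and $O(\rho^{-2})$ on $\|z\|\le\rho/4$. Since $\gamma_b\ge\rho^{-2}$, both derivatives with respect to $y$ are bounded by absolute constants on $\|y\|\le1/4$. For real $y$ the block is unitary, so the first two bounds in Eq. (10) hold on this ball, with some $c_4\ge1$.

**Isotropy.** At $y=0$,

$$\mathcal A\mathcal A^*[G]=\gamma_b^{-1}\sum_\ell\operatorname{tr}(Y_\ell G)\,Y_\ell .$$

The second Haar moment is $\mathbb E\,Y_\ell\otimes Y_\ell=\frac d{d^2-1}(\mathrm{SWAP}-I/d)$. The mean of the sum above is therefore $G-I\operatorname{tr}G/d$.

Let $\mathcal D$ be $\mathcal A(0)\mathcal A(0)^*$ minus its mean. On Hermitian matrices, its norm from the trace norm to the operator norm is

$$\|\mathcal D\|=\sup_{\|u\|=\|v\|=1}\big|\langle u|\,\mathcal D[|v\rangle\langle v|]\,|u\rangle\big| .$$

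By Eq. (A1), the independent variables $d\,\langle u|Y_\ell|u\rangle\langle v|Y_\ell|v\rangle$ have subexponential norm $O(1)$. Bernstein's inequality [14] shows that, for fixed $u$ and $v$, the quantity in the supremum exceeds $\delta/8$ with probability at most $2e^{-c_9\delta^2m}$.

Take a $1/8$-net of the sphere with at most $17^{2d}$ points. Moving a vector to the net changes its projector by at most $1/4$ in trace norm. So $\|\mathcal D\|$ is at most twice the maximum over pairs of net points. Thus $\|\mathcal D\|\le\delta/4$, except with probability $2\cdot17^{4d}e^{-c_9\delta^2m}$.

Finally, $\mathcal A\mathcal A^*$ is $2c_4^2$-Lipschitz in $y$. With $c_5=1/(8c_4^2)$, it changes by at most $\delta/4$ on $\|y\|\le c_5\delta$. This gives the third bound in Eq. (10). For large $c_2$ and small $c_3$, the two failure probabilities sum to at most $3e^{-c_3\delta^2m}$. ∎

## Appendix B: Selection of the slowest mode

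We use the standard Lyapunov-Perron construction, with the limit point as a parameter. Fix the circuit, and let $\mathcal M\subset\mathbb R^L$ be the set where $E=0$ and $J$ is onto. At these points, the excited-state component of $\psi(\theta)$ is a submersion. So $\mathcal M$ is a manifold of dimension $L-k$, where $k=2(d-d_0)$, and the Hessian has rank $k$ on $\mathcal M$.

Take $a_0\in\mathcal M$ and $M=\nabla^2E(a_0)$. Let $\nu$ be a rational number outside the spectrum of $M$ and above its smallest nonzero eigenvalue. Let $P$ project onto the eigenvalues above $\nu$, so that $\operatorname{rank}P\le k-1$.

For $a\in\mathcal M$ near $a_0$, put $\mathcal N(a,u)=Mu-\nabla E(a+u)$. Then $\mathcal N(a,0)=0$ and $\partial_u\mathcal N(a_0,0)=0$. Any trajectory $a+u(s)$ with $\|u\|_\nu=\sup_{s\ge0}e^{\nu s}\|u(s)\|<\infty$ satisfies

$$u(s)=e^{-Ms}u_++\int_0^se^{-M(s-s')}P\,\mathcal N(a,u(s'))\,ds'-\int_s^\infty e^{-M(s-s')}(1-P)\,\mathcal N(a,u(s'))\,ds',$$

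where $u_+=Pu(0)$.

The right side is a $C^1$ function of $(a,u_+,u)$ in the norm $\|\cdot\|_\nu$, and its derivative in $u$ vanishes at $(a_0,0,0)$. By the implicit function theorem, the small solutions form a $C^1$ family indexed by $(a,u_+)$. Their starting points $a+u(0)$ lie in a $C^1$ image of a manifold of dimension at most $(L-k)+(k-1)<L$. They therefore form a null set.

For each rational $\nu$, countably many such neighborhoods cover the eligible points $a_0$. Let $\mathcal Z$ be the union of the resulting null sets and of their preimages under the flow at integer times. The flow maps are diffeomorphisms, so $\mathcal Z$ is null.

Now suppose a path converges to $\theta_*\in\mathcal M$ with rate $\mu>\lambda_\infty$. Choose a rational $\nu\in(\lambda_\infty,\mu)$ outside the spectrum of $\nabla^2E(\theta_*)$. After a large integer time shift, $\|\vartheta-\theta_*\|_\nu$ is arbitrarily small. Hence $\theta(0)\in\mathcal Z$. Since $\theta(0)$ is uniform and independent of the circuit, this event has probability zero. ∎
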